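\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\e}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\EquSLP}{\mathsf{EquSLP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

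\title{The complexity of recognising discrete subgroups of $\SL_2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether finitely many matrices in $\SL_2$ of a real number field generate a discrete group is polynomial-time equivalent to $\PosSLP$, the problem of deciding whether an arithmetic circuit computes a positive integer. The field and the number of generators are part of the input, and hardness holds even when all generators but one are integral. By contrast, lattices can be recognised, and constructive membership in discrete groups can be solved, in randomised polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Whether given matrices in $\SL_2(\R)$ generate a discrete group is a classical algorithmic question. For two generators it is answered by the algorithm of Gilman and Maskit \cite{GM}, for which Jiang \cite{Jiang} obtained a polynomial complexity bound over number fields; see \cite{Gilman} for a survey. For more generators, Riley's procedure \cite{Riley} searches through words for a fundamental domain or for a violation of J{\o}rgensen's inequality. Markowitz \cite{Markowitz} gave a decision algorithm for all finitely generated groups, which passes to a torsion-free subgroup of finite index and shortens its generators by Nielsen transformations. The running time is bounded there in terms of this subgroup and the longest word encountered, with field operations counted at unit cost. This does not give a polynomial bound in the length of the input.

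The constructive membership problem has a parallel history. It was solved for discrete groups with two generators in \cite{EKL,KR}, and for all finitely generated discrete groups in \cite{Markowitz}. For subgroups of the modular group, membership can be decided in polynomial time \cite{GS}.

We determine the complexity of the discreteness problem on a Turing machine. The input is a real number field $K$ together with a finite set $X\subset\SL_2(K)$. Neither $[K:\Q]$ nor $|X|$ is fixed, and torsion is allowed. The answer involves the problem $\PosSLP$ of Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen \cite{ABKM}: given a circuit with input $1$ and gates $+,-,\times$, decide whether its output is positive. This problem lies in the counting hierarchy, is at least as hard as comparing sums of square roots, and is not known to lie in $\mathsf{NP}$. The problem $\EquSLP$ of deciding whether the output is zero lies in $\coRP$; that is, it has a randomised polynomial-time algorithm that never rejects a positive instance (see \cite{ABKM}). All reductions below are polynomial-time many-one reductions.

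\begin{maintheorem}\label{thm:A}
Deciding whether $X$ generates a discrete group is $\PosSLP$-complete. It remains so when one element of $X$ lies in $\SL_2(\Z[1/2])$, all others lie in $\SL_2(\Z)$, the entries are written in unary, and $\gen X$ is promised to be either a classical Schottky group or dense in $\SL_2(\R)$.
\end{maintheorem}

Thus discreteness can be decided in polynomial time if and only if $\PosSLP\in\mathsf P$. Two neighbouring problems need only tests of equality. Since words in $X$ can be exponentially long, we represent them by straight-line programs.

\begin{maintheorem}\label{thm:B}
There is a deterministic polynomial-time algorithm which, given $X$ generating a discrete group and $g\in\SL_2(K)$, outputs a straight-line program over $X$ whose value is $g$ whenever $g\in\gen X$. Consequently membership in discrete groups reduces to $\EquSLP$ and lies in $\coRP$.
\end{maintheorem}

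\begin{maintheorem}\label{thm:C}
Deciding whether $X$ generates a lattice in $\SL_2(\R)$ reduces to $\EquSLP$ and lies in $\coRP$. The same holds for cocompact lattices.
\end{maintheorem}

We do not know whether randomness can be removed from these last two decision procedures. The use of straight-line programs is essential in a further sense: no algorithm that writes out the side pairings of a Dirichlet domain as exact matrices can run in polynomial time.

\begin{maintheorem}\label{thm:D}
For every $r\ge2$ there is a set $X\subset\SL_2(\Q)$ of bit length $O(r\log r)$, generating a Schottky group, such that the side pairings of every Dirichlet domain for $\gen X$ have total bit length $2^{\Omega(r)}$.
\end{maintheorem}

For the upper bounds we map a graph equivariantly to the hyperbolic plane. We take from \cite[\S3]{Markowitz} the idea that a self-intersection can be detected on a short piece of a path that always turns left. Rather than remove a crossing by changing generators, we glue the graph along it, in the spirit of Stallings folding \cite{Stallings}. In a discrete group, the Margulis lemma shows that only polynomially many essentially new crossings can be found, and J{\o}rgensen's inequality shows that polynomial precision suffices to find them. The outcome is a list of equations and trace inequalities that is equivalent to discreteness.

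For the lower bound we simulate a circuit by small perturbations of the generators of a Schottky group. A triangular change of basis removes the perturbation from all generators but one. Simulating multiplication by commutators goes back to Ben-Or and Cleve \cite{BC}, with an approximate version for $2\times2$ matrices in \cite{BIZ}, and computation at a doubly exponentially small scale is used in \cite{EY}. The additional constraint here is that the whole computation must take place inside a discrete free group.

\section{Preliminaries}

\subsection{Notation}
The following conventions hold throughout.
\begin{itemize}
\item $K=\Q(\alpha)\subset\R$, where the algebraic integer $\alpha$ is given by the list of coefficients of its minimal polynomial and an isolating interval. Elements of $K$ are given by their rational coordinates in the power basis.
\item $\poly$ denotes a polynomial in the bit length of the input. It may change between occurrences, but does not otherwise depend on the input.
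\item $\Gamma=\gen X$, and $G$ is the image of $\Gamma$ in $\PSL_2(\R)$. One is discrete if and only if the other is.
\item $\Hyp$ is the upper half-plane, with metric $d$ and base point $o=\sqrt{-1}$. Matrices carry the Frobenius norm, so $\norm g^2=2\cosh d(o,go)$.
\item $m_0=8[K:\Q]^2$. An element of $G$ of finite order has order at most $m_0$, since its eigenvalues are roots of unity of degree at most $2[K:\Q]$, and $\varphi(m)\ge\sqrt{m/2}$.
\item A \emph{program} is a sequence of matrices, each of which is $I$, an element of $X$, the inverse of an earlier term, or the product of two earlier terms. Only the instructions are stored. Its \emph{value} is the last term. It is \emph{tame} if its length is at most $\poly$ and every term has norm at most $2^{\poly}$.
\end{itemize}

\subsection{Numerical computation in a discrete group}
A subgroup of $\PSL_2(\R)$ is \emph{elementary} if it has a finite orbit in $\Hyp\cup\partial\Hyp$. We use four standard facts; see \cite{Beardon}, and \cite[Chapter D]{BP} for the third.
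\begin{enumerate}
\item[(F1)] A discrete elementary group is cyclic or infinite dihedral.
\item[(F2)] (J{\o}rgensen) If $\gen{g,x}$ is discrete and non-elementary, then $|\tr^2g-4|+|\tr[g,x]-2|\ge1$.
\item[(F3)] (Margulis) There is a rational constant $0<\rho\le1/4$ such that, in any discrete group, the elements moving a given point by at most $4\rho$ generate an elementary group.
\item[(F4)] If $c$ is parabolic or hyperbolic, then $d(p,c^kp)$ increases with $|k|$, and
\[\sinh\tfrac12d(p,c^kp)\ge|k|\sinh\tfrac12d(p,cp)\qquad(k\in\Z).\]
\end{enumerate}

\begin{lemma}\label{lem:gap}
Suppose $G$ is discrete and non-elementary. Every $g\in\Gamma\smallsetminus\{\pm I\}$ satisfies $\norm{g\pm I}\ge2^{-\poly}$. If $g$ has infinite order and $d(o,p)\le\poly$, then $d(p,gp)\ge2^{-\poly}$.
\end{lemma}

\begin{proof}
For the first claim, change the sign of $g$ if necessary and assume $\norm{g-I}\le1$. Then $\tr g\ne0$, so $g$ is not an involution in $G$. If $\gen{g,x}$ were elementary for every $x\in X$, then by (F1) each $x$ would normalise $\gen g$ in $G$. Then $G$ would preserve the fixed point set of $g$ and be elementary. So (F2) applies for some $x\in X$, and gives $1=O(\norm x^2\norm{g-I})$.

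An element of infinite order is not elliptic, so we may take $\tr g\ge2$. Conjugate by a matrix of norm at most $2^{\poly}$ taking $p$ to $o$. The conjugate $g'$ satisfies
$\norm{g'-I}^2\le\norm{g'}^2-2=4\sinh^2\frac12d(p,gp)$, and the second claim follows from the first.
\end{proof}

The exact entries of the value of a tame program may have exponentially many bits. They can nevertheless be approximated to within $2^{-\poly}$ in polynomial time, because inversion is linear on $\SL_2$ and each multiplication increases the error by a factor at most $2^{\poly}$. We use interval arithmetic, so that every inequality obtained numerically is rigorous.

To compare two such values in $G$, we compute until we have either proved them different or found them to agree, up to sign, to within a suitable threshold $2^{-\poly}$. In the latter case we \emph{declare them equal}. By Lemma~\ref{lem:gap}, this is correct if $G$ is discrete and non-elementary. We find the order of an element by comparing its first $m_0$ powers with $1$.

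\subsection{Elementary groups}

\begin{lemma}\label{lem:elementary}
In polynomial time one can decide whether $G$ is discrete and elementary, and if so compute a program for any given $g\in\Gamma$.
\end{lemma}

\begin{proof}
Let $J$ be the set of elements of $X$ of trace $0$. Let $A$ consist of $X\smallsetminus J$ and all products of two elements of $J$. Test whether, in $G$, the elements of $A$ commute and $jaj^{-1}=a^{\pm1}$ for all $j\in J$ and $a\in A$. By (F1), this holds if $G$ is discrete and elementary. If it holds, then $A$ generates an abelian normal subgroup $G_0$ of index at most $2$. Hence $G$ is elementary and $G_0$ lies in a one-parameter subgroup.

If $G_0$ is trivial or elliptic, then $G$ is discrete exactly when $|\Gamma|\le2m_0$, and breadth-first enumeration solves both problems. Otherwise $G$ is discrete exactly when the parameters of the nontrivial elements $a,b\in A$ have rational ratios. For parabolic elements, normalised to have trace $2$, this is the ratio of $a-I$ to $b-I$, which we compute in $K$. For hyperbolic elements, suppose $G_0=\gen z$ and $a=z^k$. Then $|k|$ is the ratio of the logarithmic heights of the eigenvalues of $a$ and $z$. A nonzero algebraic number of degree $D$ that is not a root of unity has height $\Omega(D^{-2})$ \cite{Dobrowolski}, so $|k|\le\poly$. It therefore suffices to search, in exact arithmetic, for relations $a^i=b^j$ with $0<|i|,|j|\le\poly$.

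In either case Euclid's algorithm gives a program for a generator $z$ of $G_0$. If $g\in\Gamma$, then $g$ or some $gj$ with $j\in J$ equals $\pm z^k$, and we find $k$ by computing a ratio as above. The sign can be read from traces, since the lifts of elements of $G_0$ with positive trace form a group. It remains to express $-I$ when $-I\in\Gamma$. If $j\in J$, then $j^2=-I$. If $J$ is empty, then each $x\in X$ is $\pm z^k$ for some $k$, and $-I\in\Gamma$ only if one of these signs is negative.
\end{proof}

\section{A criterion for discreteness}

Discreteness of $G$ is not assumed in this section.

\subsection{Bounding paths}

\begin{definition}
A \emph{$G$-graph} is a connected graph $\Delta$ with at least one edge, on which $G$ acts freely with finite quotient, together with a locally injective equivariant map $\phi\colon\Delta\to\Hyp$ taking edges to geodesic segments.
\end{definition}

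The edges at a vertex of $\Delta$ inherit a clockwise cyclic order from $\Hyp$. Following \cite{Markowitz}, we call a bi-infinite path $(e_i)$ a \emph{bounding path} if it leaves each vertex by the successor of the edge on which it arrived. At a leaf it turns back. This rule is an equivariant permutation of the directed edges. Hence there is a least $r\ge1$ with $e_r=he_0$ for some $h\in G$, and then $e_{i+r}=he_i$ for all $i$. We call $h$ the \emph{holonomy}. The \emph{test path} is the closed path $e_0\cdots e_{mr-1}$ if $h$ has finite order $m$, and is $e_0\cdots e_{2r}$ otherwise. The $G$-orbits of bounding paths correspond to the cycles of the induced permutation of the directed edges of $\Delta/G$, and we fix one path in each orbit.

The next lemma is a classical fact from Brouwer's theory of plane homeomorphisms, also used in \cite{Markowitz}.

\begin{lemma}\label{lem:arc}
Let $h$ be parabolic or hyperbolic, and let $Q\subset\Hyp$ be a compact arc. If $Q\cap hQ=\varnothing$, then $Q\cap h^kQ=\varnothing$ for all $k\ne0$.
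\end{lemma}

\begin{proof}
Identify $\Hyp$ topologically with $\R^2$ so that $h$ is a translation to the right. Attach to $Q$ a downward ray at a lowest point and an upward ray at a highest point. The resulting connected set $Q'$ is disjoint from $hQ'$, and contains a properly embedded line $\lambda$ that includes both rays. Now $Q'$ lies to the left of $h\lambda$ and $h^2Q'$ lies to its right. Also $h$ maps the right side of $h\lambda$ into itself. So $Q'$ misses $h^kQ'$ for all $k\ge2$.
\end{proof}

The following criterion is a form of the Poincar\'e polygon theorem.

\begin{proposition}\label{prop:criterion}
Suppose that no holonomy is elliptic of infinite order, and that $\phi$ is injective on the subgraph traversed by each test path. Then $\phi$ is injective and $G$ is discrete. If moreover $G$ is non-elementary, then:
\begin{enumerate}
\item $\pi_1(\Delta)$ is normally generated by the translates of the test paths whose holonomy has finite order;
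\item $G$ is a lattice if and only if no holonomy is hyperbolic, and is cocompact if and only if every holonomy has finite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Thicken $\Delta$ equivariantly, using a small hyperbolic disc at each vertex and a narrow strip along each edge. This gives a surface $\Sigma$ with boundary such that $\Sigma/G$ is compact, and $\phi$ extends to an equivariant locally isometric immersion of $\Sigma$. The boundary components run alongside the bounding paths. A local homeomorphism that is injective on a compact set is injective near that set. So, after shrinking $\Sigma$, the map $\phi$ is injective on the part of $\partial\Sigma$ alongside each test path.

If the holonomy $h$ has finite order, then the boundary component maps to a simple closed curve. Otherwise, parametrise its image by $\beta\colon\R\to\Hyp$, with $\beta(t+1)=h\beta(t)$ and $\beta(0)$ beside the midpoint of $e_0$. Then $\beta$ is injective on $[0,2]$. If it were not injective on $\R$, then some compact arc $Q\subset\beta([0,1))$ would meet $h^kQ$ for some $k\ne0$. By Lemma~\ref{lem:arc}, $Q$ would meet $hQ\subset\beta([1,2))$, which is impossible. Thus $\beta$ is a properly embedded line.

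In both cases the image divides $\Hyp$ into two regions. To each boundary component attach a copy of the closed region on the side opposite to its collar in $\Sigma$. We obtain a connected hyperbolic surface $W$ without boundary, an action of $G$ on $W$, and an equivariant local isometry $\phi\colon W\to\Hyp$. As $\Sigma/G$ is compact, there is $\delta>0$ such that all closed $2\delta$-balls in $W$ centred in $\Sigma$ are compact. A closed $\delta$-ball in $W$ either lies in one of these or is a round ball in an attached region. Hence $W$ is complete. It follows that $\phi$ is a covering map, and so an isometry. The orbit of a vertex is discrete in $W$ and has trivial stabiliser, so $G$ is discrete.

Suppose $G$ is non-elementary. Then $\phi(\Sigma)$ is not contained in a ball or a horoball. So the regions attached along circles are discs, and a region with parabolic holonomy lies within bounded Hausdorff distance of a horoball. A region with hyperbolic holonomy lies within bounded Hausdorff distance of a half-plane. Their quotients by $\gen h$ are respectively compact, noncompact of finite area, and of infinite area. This proves (2). A region attached along a line deformation retracts to that line, so (1) follows from van Kampen's theorem.
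\end{proof}

\subsection{Gluing along crossings}\label{sec:gluing}

A \emph{labelled graph} is a finite connected graph $Y$ with a point $q_w\in\Hyp$ for each vertex $w$, and an orientation and a label in $\Gamma$ for each edge, such that multiplying labels along loops defines a surjection $\pi_1(Y)\to\Gamma$. Suppose $e$ runs from $w$ to $w'$ and has label $a$. We write $s_e=[q_w,aq_{w'}]$. The cover $\tY$ has vertices $(g,w)$ for $g\in G$, and an edge $(g,e)$ from $(g,w)$ to $(ga,w')$. It is connected, and we map $(g,e)$ to $gs_e$.

\begin{definition}
Let $Y$ be a labelled graph with at least two edges and no cycle of length less than $4$. For each pair of edges let $L(e,f)\subset G$ be a finite set. The pair $(Y,L)$ is in \emph{general position} if the following hold.
\begin{enumerate}
\item[P1.] $L(f,e)=L(e,f)^{-1}$, and $L(e,f)$ contains every $g$ for which $(1,e)$ and $(g,f)$ share a vertex.
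\item[P2.] If $g\in L(e,f)$, then no three distinct vertices of $(1,e)\cup(g,f)$ have collinear images.
\item[P3.] If $g\in L(e,f)$ and $g'\in L(e,f')$, and the edges $(1,e)$, $(g,f)$, $(g',f')$ are distinct with no vertex common to all three, then the lines through their images are not concurrent.
\end{enumerate}
\end{definition}

Here we use the projective model, in which $q_w$ is a vector in $\R^3$ with first coordinate $1$ and $G$ acts linearly through $\mathrm{SO}^+(2,1)$. Conditions P2 and P3 then say that certain determinants
\begin{equation}\label{eq:dets}
\det(x_1,x_2,x_3),\qquad \det(x_1\times y_1,\;x_2\times y_2,\;x_3\times y_3)
\end{equation}
are nonzero, where the $x_i$ and $y_i$ are images of vertices of $\tY$.

Suppose $(Y,L)$ is in general position. Whenever $g\in L(e,f)$, the edges $(1,e)$ and $(g,f)$ share no vertex, and $s_e$ meets $gs_f$, identify the two points of these edges above the intersection. Extend these identifications equivariantly, and call the quotient $\hY$.

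\begin{lemma}\label{lem:glue}
$\hY$ is a $G$-graph. If $g_1^{-1}g_2\in L(e,f)$, then $\phi$ is injective on the image of $(g_1,e)\cup(g_2,f)$ in $\hY$.
\end{lemma}

\begin{proof}
By P2, each identification occurs at a transverse crossing of two interiors. By P1 and P3, each point is identified with at most one other. The map $\phi$ is locally injective at the new vertices by transversality, and at the old ones by P1 and P2. A nontrivial element fixing a new vertex would interchange the two edges of $\tY$ through it. It would then be a half-turn about the crossing, so the two segments would be collinear. Hence the action is free. Finally, two edges as in the statement either coincide, or share a vertex and have images meeting only there, or have disjoint images, or have been glued at their unique crossing.
\end{proof}

The signs of the determinants \eqref{eq:dets} determine which listed pairs cross, the order of the crossings along each edge, and the cyclic orders at the vertices. So they determine the finite graph $\hY/G$ and the bounding paths. We make $\hY/G$ a labelled graph as follows. For each new vertex choose a lift on some edge $(1,f)$. The vertices along $(1,e)$ are then translates of the chosen lifts by elements $\gamma_0=I,\gamma_1,\dots,\gamma_t=a$, where $a$ is the label of $e$ and each intermediate $\gamma_j$ is $I$ or represents a member of some list. Label the pieces of $e$ by $\gamma_{j-1}^{-1}\gamma_j$. Their product is $a$, so $\pi_1(\hY/G)\to\Gamma$ is again onto.

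\section{The recognition algorithm}

\begin{theorem}\label{thm:conditions}
There is a deterministic polynomial-time algorithm that either correctly reports that $G$ is indiscrete, or correctly reports that $G$ is discrete and elementary, or outputs programs with values $w_1,\dots,w_r,h_1,\dots,h_s$ such that:
\begin{enumerate}
\item $G$ is discrete if and only if all $w_i=\pm I$ and all $|\tr h_j|\ge2$;
\item $G$ is a lattice if and only if all $w_i=\pm I$ and all $|\tr h_j|=2$;
\item $G$ is a cocompact lattice if and only if all $w_i=\pm I$ and $s=0$.
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:known} and~\ref{sec:drawing} we assume that $G$ is discrete and non-elementary. All group elements are stored as programs.

\subsection{Known elements}\label{sec:known}

Start with a rose having one petal $[o,xo]$, labelled $x$, for each $x\in X$. Subdivide the petals, giving all but the last piece of each the label $I$, and round the new points to rational coordinates. We obtain a labelled graph $Y_0$ with polynomially many vertices, in which every segment has length at most $\rho/10$. Write $V$ for its vertex set and $p_u$ for the point at $u\in V$. Note that $d(o,p_u)\le\poly$.

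The algorithm maintains finite sets $R(u,v)\subset G$ for $u,v\in V$, initially empty, such that
\begin{equation}\label{eq:R}
R(v,u)=R(u,v)^{-1},\qquad d(p_u,gp_v)\le2\rho\quad\text{for }g\in R(u,v).
\end{equation}
Let $M_u$ be generated by the elements of $G$ that move $p_u$ by at most $4\rho$, and let $Z_u$ be generated by the elements of infinite order in $M_u$. By (F1) and (F3), either $|M_u|\le m_0$ and $Z_u$ is trivial, or $Z_u$ is infinite cyclic of index at most $2$ in $M_u$. Every subgroup of $Z_u$ is normal in $M_u$. These two groups are used only in the analysis.

The set $R(u,v)R(u,v)^{-1}$ lies in $M_u$. Let $H(u,v)\le Z_u$ be generated by its elements of infinite order, and let $H_u\le Z_u$ be generated by all the $H(u,v)$. We call the members of $H(u,v)R(u,v)$ \emph{known} for $(u,v)$. There may be exponentially many of them satisfying the inequality in \eqref{eq:R}. The identity $g_1^{-1}g_2=g_1^{-1}(g_2g_1^{-1})g_1$ and the normality of $H(u,v)$ in $M_u$ give
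\begin{equation}\label{eq:conj}
H(v,u)=g^{-1}H(u,v)g\qquad\text{for every }g\in R(u,v).
\end{equation}

\begin{lemma}\label{lem:rounds}
Suppose we repeatedly add to some $R(u,v)$ an element not yet known for $(u,v)$, and add its inverse to $R(v,u)$, preserving \eqref{eq:R}. This can be done only polynomially many times.
\end{lemma}

\begin{proof}
Fix $(u,v)$. The added elements lie in a single coset of $M_u$, so we may assume that $M_u$ is infinite. They then lie in at most two cosets of $Z_u$. Apart from the first element added in each of these cosets, every addition strictly enlarges $H(u,v)$. Once $H(u,v)$ is nontrivial, its index in $Z_u$ is at most $2^{\poly}$, by (F4) and Lemma~\ref{lem:gap} applied to a generator of $Z_u$. Each later enlargement at least halves the index.
\end{proof}

Let $p=p_u$, and let $c\in G$ have infinite order with $d(p,cp)\le1$. In coordinates where $c$ is $z\mapsto z\pm1$ or $z\mapsto\kappa z$, define $\theta(z)$ to be $\pm\operatorname{Re}z$ or $\log|z|/\log\kappa$ respectively, plus the constant that makes $\theta(p)=0$. We call $\theta$ the \emph{twist coordinate} of $c$ at $p$. It satisfies $\theta(cz)=\theta(z)+1$. Its level sets are geodesics, and preimages of intervals are convex. The level set $\theta=k+1/2$ is the perpendicular bisector of $c^kp$ and $c^{k+1}p$. So $c^kp$ is a nearest point of $\gen cp$ to $z$ exactly when $|\theta(z)-k|\le1/2$.

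\begin{lemma}\label{lem:twist}
There is $\eta=2^{-\poly}\le\rho/10$, independent of $u$ and $c$, such that the following hold whenever $d(p,z)\le1$.
\begin{enumerate}
\item If $|\theta(z')-\theta(z)|\ge1/4$, then $d(z,z')\ge\eta$.
\item From a tame program for $c$ and approximations to $z$, one can find in polynomial time an integer $k$ with $|\theta(z)-k|\le3/4$, and a tame program for $c^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $z''\in[z,z']$ with $|\theta(z'')-\theta(z)|=1/4$. The product of the reflections in the level sets through $z$ and $z''$ is a square root of $c^{\pm1}$, and moves $z$ by at most $2d(z,z'')$. So $d(z,z')\ge d(z,cz)/4$, and (1) follows from Lemma~\ref{lem:gap}.

If $\lambda$ is the perpendicular bisector of $c^kp$ and $c^{k+1}p$, then
\[
|\cosh d(z,c^kp)-\cosh d(z,c^{k+1}p)|=2\sinh\tfrac12d(p,cp)\,\sinh d(z,\lambda).
\]
By (1), a numerical comparison of these two distances correctly decides whether $\theta(z)<k+1/2$, unless $|\theta(z)-k-1/2|<1/4$. Doubling and bisection find $k$ for which the comparison answers no at $k-1$ and yes at $k$. Then $|\theta(z)-k|\le3/4$. If $c^jp$ is nearest to $z$, then $d(p,c^jp)\le2$, so $|j|\le2^{\poly}$ by (F4). All exponents used are $O(|j|+1)$. The corresponding powers, computed by repeated squaring, therefore move $p$ by $O(1)$.
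\end{proof}

This lets us compute generators of $H(u,v)$ and $H_u$. Indeed, suppose that $c,c'\in Z_u$ move $p_u$ by at most $4\rho$ and $c\ne1$. Apply (2) with $z=c'p_u$ and replace $(c',c)$ by $(c,c^{-k}c')$. The exponent of the second entry, with respect to a generator of $Z_u$, is multiplied in absolute value by at most $3/4$. So this Euclidean algorithm ends after polynomially many steps, with a generator of $\gen{c,c'}$ that moves $p_u$ by at most $4\rho$.

\subsection{Drawing the graph}\label{sec:drawing}

We need to reach general position with a margin. The proof of the following statement is deferred to Section~\ref{sec:generic}.

\begin{proposition}\label{prop:generic}
Let $Y$ be a labelled graph with no cycle of length less than $4$, and let $L$ be a system of lists. Suppose that both have polynomial size, that all group elements are given by tame programs, and that $d(o,q_w)\le\poly$ for all $w$. Given $\tau\ge2^{-\poly}$, one can in polynomial time move each $q_w$ by at most $\tau$ to a rational point, so that all determinants in P2 and P3 have absolute value at least $2^{-\poly}$.
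\end{proposition}

The next proposition redraws $Y_0$ so that only polynomially many known elements can produce crossings.

\begin{proposition}\label{prop:draw}
Suppose the sets $R(u,v)$ have polynomial size and are given by tame programs. In polynomial time one can compute a pair $(Y,L)$ in general position, with the margins of Proposition~\ref{prop:generic}, and a \emph{home} in $V$ for each edge of $Y$, such that for edges $e,f$ with homes $u,v$:
\begin{enumerate}
\item $s_e$ lies within distance $\rho/2$ of $p_u$;
\item if $g$ is known for $(u,v)$ and $g\notin L(e,f)$, then $d(s_e,gs_f)\ge\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: untwisting.} The home of an edge of $Y_0$ is its initial vertex. If $H_u\ne1$, compute a generator $c_u$, and let $\theta_u$ be its twist coordinate at $p_u$. Numerically establish one of the inequalities $d(p_u,c_up_u)>\rho/40$ and $d(p_u,c_up_u)<\rho/10$.

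In the first case do nothing. If $z$ lies on a segment with home $u$, then the orbit point $c_u^kp_u$ nearest to $z$ is within $\rho/5$ of $p_u$. By (F4) we have $|k|\le8$, so $|\theta_u(z)|\le9$.

In the second case add a loop at $u$ with label $c_u$ and home $u$. For each edge of $Y_0$ from $u$ to some $u'$, with label $a$, find $k$ with $|\theta_u(ap_{u'})-k|\le3/4$ and change the label to $c_u^{-k}a$. Because of the new loop, the map from the fundamental group to $\Gamma$ is still onto. The integer $k$ is within $1$ of the exponent of the orbit point nearest to $ap_{u'}$, so the new segment has length at most $\rho/5$. Moreover $|\theta_u|\le1$ on all segments with home $u$.

\emph{Step 2: subdividing.} Replace each edge, with home $u$ and label $a$, by a path of four edges with home $u$ and labels $I,I,I,a$. Place the three new vertices at $p_u$. This gives a graph $Y$ with no cycle of length less than $4$. We shall move its points by at most $\eta/100$. By Lemma~\ref{lem:twist}(1) and convexity, after any such move each segment with home $u$ satisfies (1), and $|\theta_u|\le10$ on it if $H_u\ne1$.

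\emph{Step 3: the lists.} Let $e,f$ have homes $u,v$. If $H(u,v)=1$, put all of $R(u,v)$ in $L(e,f)$. Otherwise let $b$ generate $H(u,v)$, and let $\theta$ be its twist coordinate at $p_u$. Since $b$ is a nonzero power of $c_u$, we have $|\theta|\le10$ on $s_e$. Let $g\in R(u,v)$. By \eqref{eq:conj}, $g^{-1}bg$ is a nonzero power of $c_v$, so $|\theta-\theta(gp_v)|\le10$ on $gs_f$. Find $k$ with $|\theta(gp_v)-k|\le3/4$, and put $b^{j-k}g$ in $L(e,f)$ for $|j|\le20$. For $|j|\ge21$, the values of $\theta$ on $s_e$ and on $b^{j-k}gs_f$ differ by at least $1/4$. Lemma~\ref{lem:twist}(1) now gives (2).

Finally enlarge the lists to satisfy P1. They do not depend on the move allowed in Step~2, so we may apply Proposition~\ref{prop:generic} with $\tau=\eta/100$.
\end{proof}

\subsection{The main loop}

We first use Lemma~\ref{lem:elementary} to deal with discrete elementary groups. We then repeat the following round.
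\begin{enumerate}
\item Compute $(Y,L)$ as in Proposition~\ref{prop:draw}, and verify numerically that the determinants in P2 and P3 are nonzero.
\item Compute $\hY/G$. For one bounding path in each orbit, compute the holonomy, its order, and the test path.
\item Consider each pair of edges on a common test path. Let $(g_1,e)$ and $(g_2,f)$ be the edges of $\tY$ containing them, let $u,v$ be the homes of $e,f$, and put $g=g_1^{-1}g_2$. If $g\notin L(e,f)$, establish numerically that $d(s_e,gs_f)>0$ or that $d(s_e,gs_f)<\eta$. In the latter case add $g$ to $R(u,v)$ and $g^{-1}$ to $R(v,u)$, and begin a new round.
\item If nothing was added, stop. Output as the $w_i$ the quotients $g^{-1}g'$ of all pairs declared equal in this round, and as the $h_j$ the holonomies found to have infinite order.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:conditions}]
Suppose first that $G$ is discrete and non-elementary. By Proposition~\ref{prop:draw}, an element added in step (3) is not known and satisfies $d(p_u,gp_v)\le\rho+\eta\le2\rho$. By Lemma~\ref{lem:rounds} there are polynomially many rounds. In particular the sets $R(u,v)$, the graphs and the test paths have polynomial size.

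We check that the programs remain tame. Every member of a set $R(u,v)$, every label, every member of a list and every intermediate element of the Euclidean algorithm carries some $p_v$ to within $O(1)$ of some $p_u$. So do the powers formed in Lemma~\ref{lem:twist}. Their norms are therefore bounded by $2^{\poly}$, independently of the round. All other terms are products of polynomially many of these elements and their inverses. Each round appends polynomially many instructions to one common program, which is consequently tame. Hence the algorithm stops in polynomial time, and every declaration of equality is correct. An element of infinite order in $G$ is not elliptic, so the conditions in part (1) of the theorem hold.

On an arbitrary input, run the algorithm with the time bound just obtained. If it exceeds this bound, or if some step cannot be carried out, report that $G$ is indiscrete. This report is correct by the preceding argument.

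Suppose instead that the algorithm stops with an output, and that all $w_i=\pm I$ and all $|\tr h_j|\ge2$. Then every equality test in the last round was answered correctly. The graph $Y$ is a labelled graph whatever elements $c_u\in\Gamma$ were used to build it, and $(Y,L)$ is in general position by step (1). So $\hY$ is a $G$-graph, its test paths were computed correctly, and no holonomy is elliptic of infinite order. For any two edges of a test path, either Lemma~\ref{lem:glue} applies or their images were proved disjoint. Thus $\phi$ is injective on the subgraph traversed by each test path. By Proposition~\ref{prop:criterion}, $G$ is discrete. It is then non-elementary, and parts (2) and (3) follow from Proposition~\ref{prop:criterion}(2).
\end{proof}

\subsection{Checking the conditions exactly}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:C} and of the upper bound in Theorem~\ref{thm:A}]
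Write each term of a program as $M/D$, where $M$ has entries in $\Z[\alpha]$ and $D$ is a positive integer. The integer $D$ and the coordinates of the entries of $M$ are computed by an arithmetic circuit of polynomial size. A condition $w=\pm I$ says that $M$ is scalar, and a condition $|\tr h|=2$ says that $\tr^2M=4D^2$. Any conjunction of such conditions is equivalent to the vanishing of a single sum of squares $S$ of integers computed by circuits. With Theorem~\ref{thm:conditions}, this proves Theorem~\ref{thm:C}. Note also that $S=0$ if and only if $1-S>0$.

A condition $|\tr h|\ge2$ has the form $B(\alpha)\ge0$, where $B\in\Z[t]$ has degree less than $[K:\Q]$ and coefficients given by circuits. We use the method of \cite{Tiwari,ABKM}. All conjugates of $B(\alpha)$ have absolute value at most $2^{2^{\poly}}$, and its norm is an integer. So either $B(\alpha)=0$ or $|B(\alpha)|\ge2\e$, for a number $\e=2^{-2^{\poly}}$ obtained by repeated squaring. Starting from an approximation to $\alpha$ with polynomially many bits, Newton's method for the minimal polynomial converges quadratically. Polynomially many steps give circuits for the numerator and denominator of a rational $\alpha'$ with $|B(\alpha')-B(\alpha)|<\e$. Now $B(\alpha)\ge0$ if and only if $B(\alpha')+\e>0$. This is an instance of $\PosSLP$, since a fraction has the sign of the product of its numerator and denominator.

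It remains to combine conditions $N_1>0,\dots,N_r>0$ into one. A more general reduction is due to Meiburg (see \cite{SP}); the case we need is short. Replacing $N_i$ by $2N_i-1$, assume $1\le|N_i|\le2^{2^t}$ with $t\le\poly$. The map $x\mapsto(x/\kappa+\kappa/x)/2$ preserves signs and takes the range $1\le|x|\le\kappa^2$ into $1\le|x|\le\kappa$. Apply it with $\kappa=2^{2^j}$ for $j=t-1,\dots,0$. Then apply it $r$ times with $\kappa=1$, which at least halves $|x|-1$ each time. We obtain rationals $x_i$, given by circuits, with the signs of the $N_i$ and with $1\le|x_i|\le1+1/r$. They are all positive if and only if $\sum x_i>r-1$.
\end{proof}

\section{The constructive membership problem}

To express $g$ in terms of $X$, we arrange that $g$ must appear as a crossing.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:elementary}, we may assume that $G$ is non-elementary. The input length now includes that of $g$. Choose perpendicular segments $[o,z_1]$ and $[z_2,z_3]$ of length $\eta/2$ with a common midpoint. Let $u_0$ be the centre of the rose. Enlarge $Y_0$ by a path of polynomially many short edges, labelled $I$, from $u_0$ to a new vertex $u_1$ placed at $gz_2$.

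In each round, after Step 2 of Proposition~\ref{prop:draw}, attach two more edges labelled $I$. The edge $e_*$ has home $u_0$ and joins $u_0$ to a new leaf at $z_1$. The edge $f_*$ has home $u_1$ and joins $u_1$ to a new leaf at $gz_3$. All new points are rounded with error at most $\eta/100$. These edges create no cycles, and after the perturbation they lie at distance less than $\eta$ from the points of their homes. So the bounds of Step 2 hold for them, and the analysis of the algorithm is unchanged. The segments $s_{e_*}$ and $g^{-1}s_{f_*}$ still cross at interior points.

Suppose $g\in\Gamma$. When the algorithm stops, $\phi$ is injective on $\hY$ by Proposition~\ref{prop:criterion}. The edges $(1,e_*)$ and $(g^{-1},f_*)$ must therefore have been glued, so the image of $g$ in $G$ belongs to $L(f_*,e_*)$. By Lemma~\ref{lem:gap}, numerical comparison selects from this list a program with value $\pm g$ and determines the sign.

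If the sign is negative, then $-I\in\Gamma$. The labels define a surjection $\pi_1(\hY/G)\to\Gamma$, under which the preimage of $\{\pm I\}$ is $\pi_1(\hY)$. By Proposition~\ref{prop:criterion}(1), the labels along one of the closed test paths multiply to $-I$. We find such a path numerically and use it to correct the sign.

If any of these searches fails, then $g\notin\Gamma$ and we output $I$. In all cases the output $w$ lies in $\Gamma$, so $g\in\Gamma$ if and only if $w=g$. As in Section~\ref{sec:exact}, this is an instance of $\EquSLP$.
\end{proof}

\section{Lower bounds}

\subsection{Perturbed Schottky groups}

If $g=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\R)$ and $c\ne0$, then the \emph{discs of $g$} are the closed discs of radius $1/|c|$ centred at $-d/c$ and $a/c$. They are disjoint if and only if $|\tr g|>2$, and $g$ maps the exterior of the first onto the interior of the second. Matrices whose discs are pairwise disjoint freely generate a discrete group, called a \emph{classical Schottky group}. Put
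\[
N=\begin{bmatrix}0&1\\0&0\end{bmatrix},\qquad T^z=I+zN,\qquad
M(s,t)=\begin{bmatrix}t&-st-1\\1&-s\end{bmatrix},
\]
so the discs of $M(s,t)$ have radius $1$ and centres $s$ and $t$. Let
\[
A=M(6,3),\qquad B=M(0,9),\qquad C=AB=\begin{bmatrix}8&-3\\3&-1\end{bmatrix}.
\]
The discs of $C$ have radius $1/3$ and centres $1/3$ and $8/3$. For $k\ge1$ let $A_k=T^{12k}AT^{-12k}$, and define $B_k$ and $C_k$ similarly.

We shall choose integer matrices $c_1,\dots,c_\nu$. The first is $c_1=M(6,9)$ and the last is the parabolic matrix $c_\nu=M(0,2)$. The others come from \emph{blocks} $k=1,\dots,n$, where block $k$ contributes either $C_k$ or the pair $A_k,B_k$. The two discs of $c_\nu$ are tangent, and any other two discs of the $c_i$ are at distance at least $1$.

Let $\e>0$ be rational. For each $i\ge2$ we shall also choose indices $0\le i',i''<i$. Set $c_0=E_0=I$ and
\[
E_1=T^\e,\qquad E_i=c_i^{-1}E_{i'}^{-1}c_iE_{i''}\quad(i\ge2),\qquad y_i=c_iE_i\quad(i\ge0).
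\]

\begin{lemma}\label{lem:basis}
The group $\gen{y_1,\dots,y_\nu}$ is generated by the set $X$ consisting of $c_1T^\e$ and the integer matrices $c_{i'}c_ic_{i''}^{-1}$ for $2\le i\le\nu$.
\end{lemma}

\begin{proof}
We have $y_1=c_1T^\e$ and $y_{i'}y_iy_{i''}^{-1}=c_{i'}c_ic_{i''}^{-1}$. Now use induction on $i$.
\end{proof}

Call a matrix \emph{available} if it is one of the $E_i$ defined so far. If $E$ and $E'$ are available, then with an unused block $k$ we can make either of the matrices
\begin{equation}\label{eq:move}
C_k^{-1}E^{-1}C_kE',\qquad C_k^{-1}EC_kE'
\end{equation}
available. The first takes one step, with $c_i=C_k$. For the second, form $E''=A_k^{-1}E^{-1}A_k$ and then $B_k^{-1}(E'')^{-1}B_kE'$.

\subsection{Arithmetic near the identity}

We represent a small real number $z$ by a matrix whose logarithm is close to $zN$.

\begin{lemma}\label{lem:gates}
There are integers $a,b\ge2$ such that the following holds for every sufficiently large constant $\gamma$. Let $n\ge2$ bound the indices of the blocks used, and put $\Lambda=n^\gamma$. Let $E=\exp(zN+U)$ and $E'=\exp(z'N+U')$ be available, where $U,U'$ have trace $0$ and
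\[
|z|,|z'|\le\zeta,\qquad \norm U,\norm{U'}\le\omega,\qquad \omega\le\zeta\le1/\Lambda.
\]
With a fixed number of new blocks, used in a way that does not depend on the values of $E$ and $E'$, we can make available a matrix $F$ of either of the following kinds:
\begin{enumerate}
\item $\norm{\log F-a(z\pm z')N}\le\Lambda(\omega+\zeta^2)$, for a prescribed sign;
\item $\norm{\log F-z''N}\le\Lambda\zeta^4$, for some $z''$ with $|z''-bz^2|\le\Lambda(\zeta\omega+\zeta^3)$.
\end{enumerate}
Every $E_i$ created in the process satisfies $\norm{E_i-I}\le\Lambda\zeta$.
\end{lemma}

\begin{proof}
In this proof $O(\cdot)$ hides factors polynomial in $n$. For a matrix $W$ of trace $0$, write $W_k=C_k^{-1}WC_k$. We have
\[
T^sWT^{-s}=W+s[N,W]-s^2W_{21}N,\qquad
N_k=9\begin{bmatrix}-s_k&s_k^2\\-1&s_k\end{bmatrix},\quad s_k=12k+\tfrac13,
\]
where $W_{21}$ denotes the lower left entry. These formulas show that:
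\begin{itemize}
\item $W_k$ is a polynomial in $k$ of degree at most $4$, whose coefficient of $k^4$ is $-9\cdot12^4\,W_{21}N$;
\item $N_k$ is quadratic in $k$, with leading coefficient $9\cdot12^2N$;
\item the lower left entry of $[N_k,N_l]$ is $1944(l-k)$.
\end{itemize}

Let $\sigma_k=\pm1$ be the Thue--Morse signs, defined by $\sum_{k<2^r}\sigma_kt^k=\prod_{j<r}(1-t^{2^j})$. They satisfy Prouhet's identities: $\sum_{k<2^r}\sigma_kk^j$ is $0$ for $j<r$, and is $(-1)^rr!\,2^{r(r-1)/2}$ for $j=r$. By \eqref{eq:move}, with $2^r$ consecutive new blocks starting at $m$ we can multiply any available matrix on the left by $\Theta_r(E)$ or by $\Theta_r(E^{-1})$, where
\[
\Theta_r(E)=\prod_{k=0}^{2^r-1}C_{m+k}^{-1}E^{\sigma_k}C_{m+k}
\]
and the factors are ordered from left to right. For $r\le5$ and small $W$, the Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{eq:bch}
\log\Theta_r(\exp W)=\sum_k\sigma_kW_{m+k}+\frac12\sum_{k<l}\sigma_k\sigma_l[W_{m+k},W_{m+l}]+O(\norm W^3).
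\end{equation}

For $r=2$ this yields $\log\Theta_2(E)=azN+O(\omega+\zeta^2)$ with $a=4\cdot9\cdot12^2$. So $F=\Theta_2(E)\Theta_2((E')^{\pm1})$, with disjoint blocks for the two factors, satisfies (1).

For $r=5$ the linear term of \eqref{eq:bch} vanishes for every $W$. In particular the error $U$ makes no contribution to first order. The partial sums $\sigma_0+\dots+\sigma_j$ are alternately $\pm1$ and $0$, so
\[
\sum_{k<l<32}\sigma_k\sigma_l(l-k)=\sum_{j=0}^{30}\Bigl(\sum_{k\le j}\sigma_k\Bigr)\Bigl(\sum_{j<l<32}\sigma_l\Bigr)=-16.
\]
Hence $W=\log\Theta_5(E)$ satisfies $\norm W=O(\zeta^2)$ and $W_{21}=-15552z^2+O(\zeta\omega+\zeta^3)$. For $r=4$, formula \eqref{eq:bch} gives
\[
\log\Theta_4(\exp W)=-b'W_{21}N+O(\norm W^2),\qquad b'=1536\cdot9\cdot12^4.
\]
So $F=\Theta_4(\Theta_5(E))$ satisfies (2), with $z''=-b'W_{21}$ and $b=15552b'$.

Every matrix created is a product of boundedly many conjugates of $E^{\pm1}$ and $(E')^{\pm1}$ by matrices of norm polynomial in $n$. This gives the last assertion.
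\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:A}]
Take an instance of $\PosSLP$, with successive values $v_0=1,v_1,\dots$. Replacing the output $v$ by $2v-1$, we may assume that it is nonzero.

We first convert the circuit to a layered one, whose layer $0$ is the input $1$. Each further layer consists either of gates $a(v\pm v')$, where $v'=0$ is permitted, or of gates $bv^2$, with arguments from the preceding layer. Suppose some layer holds $\lambda v_0,\dots,\lambda v_i$ for a positive integer $\lambda$. If $v_{i+1}$ is a sum or difference, one more layer gives $a\lambda v_0,\dots,a\lambda v_{i+1}$. If $v_{i+1}=v_jv_k$, we form the products $v_0v_0,\dots,v_0v_i,v_jv_k$ in three layers, using $(x+y)^2-(x-y)^2=4xy$. The common factor becomes $4a^3b\lambda^2$. We obtain a layered circuit of polynomial size, with $m$ layers after the input, whose output is a nonzero integer of the original sign.

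We shall apply Lemma~\ref{lem:gates}(2) repeatedly $r=4m+3$ times, starting from $E_1$, and then apply the lemma once for each gate of the layered circuit. This fixes the number $n$ of blocks and the choices of $c_i,i',i''$ for $i<\nu$. Take $\gamma$ large enough that $\Lambda\ge2a+2b$, and let $\e$ be the largest power of $1/2$ that is at most $\Lambda^{-4}$.

Call $E$ a \emph{$\delta$-seed} if $0<\delta\le\e$ and $\norm{\log E-\delta N}\le\Lambda\delta^2$. Thus $E_1$ is an $\e$-seed. Apply Lemma~\ref{lem:gates}(2) to a $\delta$-seed, with $\zeta=\delta$ and $\omega=\Lambda\delta^2$. Then $|z''-b\delta^2|\le2\Lambda^2\delta^3\le\delta^2$, so $\delta^2\le z''\le\delta^{3/2}$ and the result is a $z''$-seed. After $r$ applications we have a $\delta$-seed with
\begin{equation}\label{eq:seed}
0<\delta\le\e^{(3/2)^r}.
\end{equation}
Put $\Lambda_j=\Lambda^{5^j}$. Since $(3/2)^r\ge2\cdot5^m+1$, we have $\Lambda_m^2\delta\le\e$.

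Use this seed as the input of the layered circuit. Let $D_j$ be $2$ to the power of the number of squaring layers among the first $j$. We claim that a gate in layer $j$, with value $v$, is represented by a matrix $E$ such that
\begin{equation}\label{eq:invariant}
|v|\le\Lambda_j,\qquad \norm{\log E-v\delta^{D_j}N}\le\Lambda_j\delta^{D_j+1}.
\end{equation}
This holds for $j=0$. To pass to the next layer, apply Lemma~\ref{lem:gates} with $\zeta=\Lambda_j\delta^{D_j}\le\e$ and $\omega=\zeta\delta$, representing $0$ by $E_0=I$. The error at a linear gate is at most $2\Lambda\Lambda_j^2\delta^{D_j+1}$, and the error at a squaring gate is at most $3\Lambda\Lambda_j^3\delta^{2D_j+1}$. The new values have absolute value at most $2a\Lambda_j$ and $b\Lambda_j^2$ respectively. As $\Lambda_{j+1}=\Lambda_j^5$, the claim follows.

Let $E$ represent the output gate, with value $v$. For the last generator take $\nu'=0$ and $E_{\nu''}=E$, so that $y_\nu=M(0,2)E$. We have $\tr M(0,2)=2$ and $\tr(M(0,2)N)=1$. By \eqref{eq:invariant} and $\Lambda_m^2\delta\le\e$,
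\[
\tr y_\nu-2=\delta^{D_m}\bigl(v+O(\e)\bigr),
\]
with an absolute implied constant. So $\tr y_\nu-2$ has the sign of $v$ and absolute value less than $1$.

Every $E_i$ is within $\Lambda\e$ of $I$, and $\norm{c_i}=O(n^2)$. Hence the centres and radii of the discs of $y_i$ differ from those of $c_i$ by $O(n^4\Lambda\e)$, which is less than $1/10$ for large $\gamma$. All these discs are therefore pairwise disjoint, except possibly the two discs of $y_\nu$.

If $v>0$, then these two are disjoint as well, and the $y_i$ generate a classical Schottky group. If $v<0$, then $\tr y_\nu$ is a rational number in $(1,2)$. It is not an algebraic integer, so $y_\nu$ is elliptic of infinite order. The closure of the group then contains a conjugate of $\mathrm{SO}(2)$ and the hyperbolic element $y_1$, and so is $\SL_2(\R)$.

By Lemma~\ref{lem:basis}, the group is generated by $c_1T^\e$ and integer matrices with entries $O(n^6)$. Since $1/\e$ is polynomial in $n$, these generators can be written in unary in polynomial time. The $y_i$ themselves are never computed.
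\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Carry out only the $r$ initial squarings above, and put $y=y_\nu=M(0,2)E$, where $E$ is the resulting $\delta$-seed. Then $n=O(r)$, so $X$ has bit length $O(r\log r)$. As before, $\tr y-2=\delta(1+O(\Lambda\e))$. So the group is Schottky, and \eqref{eq:seed} gives $0<\tr y-2\le2^{-(3/2)^r}$. The denominator of $\tr y$ is therefore at least $2^{(3/2)^r}$.

No other disc lies between the two discs of $y$, and $y$ maps one end of the real interval between them to the other. The translates of this interval under $\gen y$ fill an arc without limit points. Hence the axis of $y$ is a boundary component of the convex hull $\mathcal C$ of the limit set. For $t>0$, consider the curve at distance $t$ from this axis on the side away from $\mathcal C$. Its stabiliser is $\gen y$, since $y$ belongs to a free basis, so one period projects to a simple closed curve in $\Hyp/G$.

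Let $F$ be a Dirichlet domain. It has finitely many sides, and distance to $\mathcal C$ is convex along each. Choose $t$ so that no vertex of $F$ is at distance $t$ from $\mathcal C$ and each side has at most two such points. Following one period of the curve through the translates of $F$ expresses a conjugate of $y$ as a product of side pairings, in which each side is used at most twice. So the denominator of $\tr y$ divides the square of the product of the denominators of all entries of the side pairings. Their total bit length is at least $\frac12(3/2)^r$.
\end{proof}

\section{Proof of Proposition~\ref{prop:generic}}\label{sec:generic}

Regard the two affine coordinates of each $q_w$ as variables. Each determinant in \eqref{eq:dets} is a polynomial of degree at most $6$ in at most $12$ of them.

\begin{lemma}\label{lem:nonzero}
None of the determinants occurring in P2 and P3 is the zero polynomial.
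\end{lemma}

\begin{proof}
Consider three distinct vertices $(g_i,w_i)$ of $\tY$. A nontrivial element of $\PSL_2(\R)$ fixes at most two points of the boundary conic. So for generic $q_w$ on that conic, the three points $g_iq_{w_i}$ are distinct, and hence not collinear. This deals with the first determinant, for any three distinct vertices.

For the second, write $\lambda_i=x_i\times y_i$. Suppose first that the three edges lie over a single edge $e$ of $Y$. Their lines are the images of the line through $s_e$ under distinct elements $g_1,g_2,g_3$. Up to sign, the determinant is $\det(g_1\xi,g_2\xi,g_3\xi)$, where $\xi$ is the pole of that line. This is a nonzero cubic form in $\xi$ by the first paragraph. The endpoints of $e$ are distinct vertices of $Y$, so $\xi$ ranges over a subset of the projective plane with nonempty interior.

Otherwise the three edges lie over two or three edges of $Y$, and these form a forest. After renumbering, $y_3$ depends on a point $q_w$ on which the other five endpoints do not depend. The determinant equals
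\[
\bigl((\lambda_1\cdot x_3)\lambda_2-(\lambda_2\cdot x_3)\lambda_1\bigr)\cdot y_3.
\]
The first two edges have at least three vertices between them, so $\lambda_1$ and $\lambda_2$ are generically independent by the first paragraph. The vertex with image $x_3$ does not lie on both of these edges, so one of $\lambda_1\cdot x_3$ and $\lambda_2\cdot x_3$ is generically nonzero for the same reason. The vector multiplying $y_3$ is therefore generically nonzero, and so is the determinant.
\end{proof}

\begin{lemma}\label{lem:coefficient}
Each of these polynomials has a coefficient of absolute value at least $2^{-\poly}$.
\end{lemma}

\begin{proof}
Such a polynomial is determined by a combinatorial pattern and at most six matrices, namely the labels of the edges involved and the elements translating them. The pattern records the incidences among these edges in $Y$, and which of their endpoints coincide in $\tY$. There are finitely many patterns, independently of the input. Each imposes certain equations and inequations, up to sign, between the matrices and their products. The proof of Lemma~\ref{lem:nonzero} applies to all matrices in $\SL_2(\R)$ that satisfy them.

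Fix a pattern and $t\ge2$. Consider the tuples of matrices of norm at most $t$ that satisfy its equations, and for which the two sides of each inequation differ by at least $1/t$ for both signs. They form a compact set. For large $t$, the minimum over this set of the largest absolute value of a coefficient is a positive semialgebraic function of $t$. Every semialgebraic function of one variable has at most polynomial growth at infinity \cite[\S2.6]{BCR}. Applying this to the reciprocal, the minimum is at least $t^{-\kappa}$ for large $t$, with $\kappa$ an absolute constant. By Lemma~\ref{lem:gap}, our tuple belongs to the set for $t=2^{\poly}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $m\le\poly$ be the number of determinants. Since $d(o,q_w)\le\poly$, each coordinate may vary in an interval of length $2^{-\poly}$ without moving $q_w$ by more than $\tau$. In each interval choose $6m+1$ equally spaced rational values, with spacing $\sigma=2^{-\poly}$.

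By Lagrange interpolation, a polynomial in one variable of degree at most $6$, with a coefficient of absolute value $A$, has absolute value at least $cA\sigma^6$ at all but at most six of these values. Here $c>0$ is an absolute constant.

Now fix the coordinates one at a time. For each determinant that involves the current coordinate, select a monomial with largest coefficient. Collect the terms that agree with it in the other variables, and apply the preceding bound to the resulting polynomial in one variable. At most $6m$ values are excluded in total. So some value leaves each determinant with a coefficient at least $c\sigma^6$ times as large as its previous largest. Working numerically, we find a value that achieves this up to a constant factor. Each determinant is affected at most $12$ times, so by Lemma~\ref{lem:coefficient} its final absolute value is at least $2^{-\poly}$.
\end{proof}

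\end{document}
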